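# Exact solutions of the Λ-renormalized Einstein-Schrödinger theory near arbitrary Einstein-Maxwell solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shifflett's modification of the Einstein-Schrödinger theory contains a large bare cosmological constant $\Lambda_b$, and its field equations reduce formally to the Einstein-Maxwell equations as $\Lambda_b\to\infty$. The limit is singular, and for solutions it has been verified only in explicit examples. We take any compact part of any smooth, oriented, globally hyperbolic Einstein-Maxwell spacetime with noncompact Cauchy surfaces, and construct on it exact solutions of the modified theory for all large $\Lambda_b$. We show that they have exactly the same electric and magnetic charges as the given spacetime. We show that they differ from it by $O(\Lambda_b^{-1})$ together with all derivatives, and have a complete asymptotic expansion in $\Lambda_b^{-1}$. No symmetry, analyticity, weak field or slow motion is assumed. Finally, we show that boundedness of the fields does not force an Einstein-Maxwell limit: some exact solutions with no electromagnetic field converge to a spacetime containing dust of negative density.

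## 1. Introduction

The theory of Einstein, Straus and Schrödinger [1,2] extends general relativity to a nonsymmetric fundamental tensor and connection. It lost favour when the Einstein-Infeld-Hoffmann (EIH) method gave no Lorentz force [3,4]. Shifflett [5,6] added a second cosmological term $\Lambda_z$, which multiplies the symmetric metric and almost cancels Schrödinger's term $\Lambda_b$. He showed that the field equations then differ from the Einstein-Maxwell equations by terms carrying a factor $\Lambda_b^{-1}$. He recovered the EIH equations of motion to Newtonian/Coulombian order, and found electric monopole and plane-wave solutions with the expected limits.

Agreement of the equations does not imply agreement of their solutions. The small terms contain the highest derivatives, and they bring in a Proca-like field of frequency $\sqrt{2\Lambda_b}$. An error of order $\Lambda_b^{-1}$ could therefore grow to order one in a time that tends to zero. In this paper we prove that general Einstein-Maxwell solutions are nevertheless limits of exact solutions, on compact regions of any size.

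The Cauchy problem of the original theory was studied by Lichnerowicz [7] and Maurer-Tison [8], who found several characteristic cones. Their existence results are local, require analytic data, and hold at fixed values of the parameters. We know of no well-posedness theorem for smooth data, and related nonsymmetric theories are known to have ghosts and consistency problems [9,10].

Heavy-field limits have been justified in other theories. Reall and Warnick [11] and Kadar [12] treat scalar models, and LeFloch and Ma [13] treat the general-relativistic limit of $f(R)$ gravity. Those theories can be written as systems of wave and Klein-Gordon equations, for which Sobolev estimates close. Our estimates lose a derivative. The main step is to find variables in which every lost derivative comes with a factor $\Lambda_b^{-1/2}$. Analyticity in a strip of width $\sim\Lambda_b^{-1/2}$ then compensates for the loss over any fixed time, and smooth fields can be approximated to all orders by fields analytic in such a strip.

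Several standard tools are used. The scheme of correcting a high-order approximate solution is as in Guès [14], and the energy estimates with a shrinking analytic radius are of the kind used by Alinhac and Métivier [15]. We also use the wave gauge argument [16], the adjoint constraint operator as in Corvino and Schoen [17], and the Morrey-Nirenberg method for interior analyticity [18].

The results are stated in §2, and the connection is eliminated in §3. In §4 we construct an approximate solution, and in §5 exact initial data close to it. In §6 and §7 we derive and solve the equations for the error. In §8 we construct the ghost solution.

## 2. The Lagrangian density and the field equations

We use the conventions of [5], in four dimensions with signature $(+,-,-,-)$. The physical cosmological constant $\Lambda$ is fixed, and
$$\Lambda_b>0,\qquad \Lambda_z=\Lambda-\Lambda_b,\qquad \epsilon=(2\Lambda_b)^{-1/2}.$$
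The Lagrangian density is
$$\mathcal L=-\frac1{16\pi}\Big[\sqrt{-N}N^{\dashv\mu\nu}\Big(\tilde{\mathcal R}_{\nu\mu}+\frac{2i}{\epsilon}A_{[\nu,\mu]}\Big)+2\Lambda_b\sqrt{-N}+2\Lambda_z\sqrt{-g}\Big].\tag{1}$$
Here $N_{\nu\mu}$ is Hermitian, $N^{\dashv\sigma\nu}N_{\nu\mu}=\delta^\sigma_\mu$, and $\tilde{\mathcal R}_{\nu\mu}$ is the Hermitianized Ricci tensor of a connection $\tilde\Gamma$, written out in (8). The real metric $g$ and real 2-form $f$ are defined by
$$\sqrt{-N}N^{\dashv\nu\mu}=\sqrt{-g}\,(g^{\mu\nu}+2i\epsilon f^{\mu\nu}).\tag{2}$$
With $F=dA$ locally, the field equations are [5]
$$N_{\nu\mu,\beta}-\tilde\Gamma^\alpha_{\nu\beta}N_{\alpha\mu}-\tilde\Gamma^\alpha_{\beta\mu}N_{\nu\alpha}=0,\qquad \tilde\Gamma^\alpha_{[\alpha\beta]}=0,\tag{3}$$
$$\tilde{\mathcal R}_{\nu\mu}+\Lambda_bN_{\nu\mu}+\Lambda_zg_{\nu\mu}=\frac i\epsilon F_{\nu\mu},\qquad dF=0.\tag{4}$$
They are to be compared with the Einstein-Maxwell equations
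$$R_{\nu\mu}+\Lambda g_{\nu\mu}=S^0_{\nu\mu}(F):=2\big(F_\nu{}^\sigma F_{\sigma\mu}-\tfrac14g_{\nu\mu}F^{\rho\sigma}F_{\sigma\rho}\big),\qquad dF=d{*F}=0.\tag{5}$$

**Theorem 1.** *Let $(M,g_0,F_0)$ be a smooth, connected, oriented, globally hyperbolic solution of (5) with noncompact Cauchy surfaces. Every compact set $\mathcal K\subset M$ has a compact neighbourhood $\Omega$ on which, for all sufficiently large $\Lambda_b$, equations (2)–(4) have a smooth solution with the following properties.*

*(i) There are smooth tensors $g_k,f_k,F_k$, independent of $\Lambda_b$ and with $f_0=F_0$, such that for all $m,s\ge0$*
$$\Big\|(g,f,F)-\sum_{k=0}^m(2\Lambda_b)^{-k}(g_k,f_k,F_k)\Big\|_{C^s(\Omega)}\le C_{m,s}\,\Lambda_b^{-m-1}.\tag{6}$$

*(ii) The fluxes of $F$ and $*f$ through every closed surface in $\Omega$ equal those of $F_0$ and $*_0F_0$.*

Conversely, if $g$ and $f$ converge in $C^2$ along a family of solutions, the limit solves (5). This follows directly from (9)–(11) below. The next result shows that some control of derivatives is needed for this converse.

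**Theorem 2.** *There are $T>0$ and, for all large $\Lambda_b$, exact solutions on $[0,T]\times\mathbb R^3$ with $F=0$ and $f$ uniformly bounded, whose metrics converge in $C^1$ to a solution of the Einstein equations with cosmological constant $\Lambda$ and dust of strictly negative density.*

## 3. The symmetric and antisymmetric parts of the field equations

Here we express the equations through $g$ and $f$, and separate the massive part of $f$ from the massless part.

Let $\nabla$ be the Levi-Civita derivative of $g$, and write $\tilde\Gamma=\Gamma+\Upsilon$. The first of (3) becomes
$$\nabla_\beta N_{\nu\mu}=\Upsilon^\alpha_{\nu\beta}N_{\alpha\mu}+\Upsilon^\alpha_{\beta\mu}N_{\nu\alpha}.$$
When $N=g$ the right side is $\Upsilon_{\mu\nu\beta}+\Upsilon_{\nu\beta\mu}$. This map is invertible, because a cyclic permutation of order three has no eigenvalue $-1$. So for small $\epsilon f$ there is a unique solution, linear in $\epsilon\nabla f$ with coefficients analytic in $g$ and $\epsilon f$:
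$$\Upsilon_{\alpha\nu\mu}=i\epsilon(\nabla_\alpha f_{\nu\mu}+\nabla_\nu f_{\alpha\mu}-\nabla_\mu f_{\alpha\nu})+O(\epsilon^2).\tag{7}$$
Contracting the connection equation gives $(\sqrt{-N}N^{\dashv[\rho\tau]})_{,\tau}=\sqrt{-g}\,g^{\rho\sigma}\tilde\Gamma^\tau_{[\tau\sigma]}$. The second of (3) is therefore equivalent to $d{*f}=0$.

With $\Upsilon_\sigma=\Upsilon^\alpha_{(\alpha\sigma)}$ we have
$$\tilde{\mathcal R}_{\nu\mu}=R_{\nu\mu}+\nabla_\alpha\Upsilon^\alpha_{\nu\mu}-\nabla_{(\mu}\Upsilon_{\nu)}+\Upsilon^\sigma_{\nu\mu}\Upsilon_\sigma-\Upsilon^\sigma_{\nu\alpha}\Upsilon^\alpha_{\sigma\mu},\tag{8}$$
which we also take as the definition when $d{*f}\ne0$. Inverting (2) gives $N=g+2i\epsilon f-2\epsilon^2S^0(f)+O(\epsilon^3)$. Replacing $f$ by $-f$ transposes $N$, $\Upsilon$ and $\tilde{\mathcal R}$. Their symmetric parts are thus even in $i\epsilon f$, and their antisymmetric parts odd.

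Define the real tensors
$$\mathcal E_{\nu\mu}=\tilde{\mathcal R}_{(\nu\mu)}+\Lambda_bN_{(\nu\mu)}+\Lambda_zg_{\nu\mu},\qquad \Phi_{\nu\mu}=-i\epsilon(\tilde{\mathcal R}_{[\nu\mu]}+\Lambda_bN_{[\nu\mu]}).$$
Let $\langle\cdots\rangle$ denote a linear combination of the listed products, with coefficients analytic in $g$ and $\epsilon^2f\otimes f$. Then
$$\mathcal E=\mathrm{Ric}+\Lambda g-S,\qquad S=S^0(f)+\epsilon^2\langle f^4,\ f\nabla^2f,\ \nabla f\nabla f\rangle,\tag{9}$$
$$\Phi=f+\epsilon^2\mathcal Df+\epsilon^2\langle f^3\rangle+\epsilon^4\langle f^2\nabla^2f,\ f\nabla f\nabla f\rangle,\tag{10}$$
where $(\mathcal Df)_{\nu\mu}=\nabla^\alpha(\nabla_\alpha f_{\nu\mu}+\nabla_\nu f_{\alpha\mu}-\nabla_\mu f_{\alpha\nu})$. These expressions are exact. The field equations are equivalent to
$$\mathcal E=0,\qquad d{*f}=0,\qquad F=\Phi,\qquad dF=0.\tag{11}$$

A hat will denote trace reversal, $\hat{\mathcal E}=\mathcal E-\frac12g\,\mathrm{tr}\,\mathcal E$. Einstein's generalized Bianchi identity [19], in the form given in [5, §3], states that
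$$d{*f}=0\quad\Longrightarrow\quad\nabla^\mu\hat{\mathcal E}_{\mu\nu}=-3f^{\sigma\rho}\Phi_{[\sigma\rho,\nu]}.\tag{12}$$

Now take a solution of (11) and an ordinary Maxwell field $G$ on the same metric, and define $u$ and $V$ by
$$dG=d{*G}=0,\qquad f=G+u,\qquad F=G+\epsilon V.\tag{13}$$
Since $f$ is divergence-free, commuting derivatives gives
$$(\mathcal Df)_{\nu\mu}=\nabla^\alpha(df)_{\alpha\nu\mu}+\big(\text{constant multiples of }R_{\nu\mu\alpha\beta}f^{\alpha\beta}\text{ and }R^\alpha{}_{[\nu}f_{\mu]\alpha}\big).\tag{14}$$
Also $df=du$, and $u$ is divergence-free. With $\Box=\nabla^\alpha\nabla_\alpha$, equation (10) becomes
$$\epsilon\Box u+\epsilon^{-1}u=V+\epsilon\langle \mathrm{Riem}\,f,\ \mathrm{Riem}\,u,\ f^3\rangle+\epsilon^3\langle f^2\nabla^2f,\ f\nabla f\nabla f\rangle.\tag{15}$$

Next take the divergence of (10). The first term of (14) drops out identically. By the ordinary Bianchi identity, the curvature in the other terms is differentiated only through $\nabla\mathrm{Ric}$, which equals $\nabla S$. Hence
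$$dV=0,\qquad \nabla\!\cdot\!V=\epsilon\langle\mathrm{Riem}\,\nabla f,\ f\nabla S\rangle+\epsilon\nabla\langle f^3\rangle+\epsilon^3\nabla\langle f^2\nabla^2f,\ f\nabla f\nabla f\rangle.\tag{16}$$
The splitting (13) has removed a source of size $\epsilon^{-1}$ from (15), and the Bianchi identity has removed a term $\epsilon f\partial^3g$ from (16). Both facts are essential in §6.

## 4. An approximate solution to all orders

Here we solve (11) up to an error that is *negligible*, meaning $O(\epsilon^m)$ in $C^s$ for all $m$ and $s$.

Appendix A provides regions $\Omega=[0,1]\times D\subset\Omega'=[0,1]\times D'$, with $\mathcal K$ in the interior of $\Omega$. Here $D\subset\mathrm{int}\,D'$ are compact 3-manifolds with nonempty boundary, and we may assume them connected. The slices $t=\text{const}$ are spacelike, and future-directed causal vectors point strictly outward on the lateral boundaries. This holds for $g_0$ and all nearby metrics. Linear wave and Maxwell equations on these regions therefore have unique smooth solutions for given initial data, with no boundary conditions.

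We write $n$ for the future unit normal, $\omega|$ for the pullback of a form to a slice, and $(h,K)$ for the first and second fundamental forms at $t=0$.

Use $g$ and $\psi=*f$ as unknowns, starting from $\psi_0=*_0F_0$. Suppose that $g_j,\psi_j,F_j$ have been found on $\Omega'$ for $j<k$, with $\psi_j$ and $F_j$ closed, and that the partial sums in $\epsilon^2$ satisfy $\mathcal E=O(\epsilon^{2k})$ and $\Phi-F=O(\epsilon^{2k})$. For $k=1$ this is (5).

Add $\epsilon^{2k}(g_k,\psi_k)$, and let $\mathcal E_k$ and $F_k$ be the coefficients of $\epsilon^{2k}$ in $\mathcal E$ and $\Phi$. With all operations referring to $g_0$, and $Z_\nu=\nabla^\mu(\hat g_k)_{\mu\nu}$,
$$F_k=-{*\psi_k}+(\text{algebraic in }g_k)+(\text{known}),$$
$$\mathcal E_k=-\tfrac12\Box g_k+\nabla_{(\mu}Z_{\nu)}+(\text{algebraic in }g_k,\psi_k)+(\text{known}).$$
We solve the linear wave-Maxwell system
$$\mathcal E_k=\nabla_{(\mu}Z_{\nu)},\qquad \iota_nd\psi_k=\iota_ndF_k=0.\tag{17}$$

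At $t=0$ we impose $\psi_k|=F_k|=0$, which determines $\psi_k$ in terms of $g_k$. The constraint $\hat{\mathcal E}_k(n,\cdot)=0$ then reads $L(h_k,K_k)=\text{known}$, where $L$ is the linearized Einstein-Maxwell constraint operator. This is solvable on $D'$ by Appendix C. The initial corrections to lapse and shift are set to zero, and their time derivatives are chosen so that $Z=0$.

The 3-forms $d\psi_k$ and $dF_k$ vanish initially and are Lie transported along $n$, so they vanish everywhere. The coefficient of $\epsilon^{2k}$ in (12) then gives $\nabla^\mu(\hat{\mathcal E}_k)_{\mu\nu}=0$. This is a homogeneous wave equation for $Z$, and the constraint gives $\partial_tZ=0$ initially. So $Z=0$ and $\mathcal E_k=0$, which completes the induction.

By Borel's construction, with cutoffs in $\epsilon$ alone, there are fields $g^a,\psi^a,F^a$ having these asymptotic expansions. The forms $\psi^a=*f^a$ and $F^a$ are closed, while $\mathcal E$ and $\Phi-F^a$ are negligible. Let $G^a$ be the Maxwell field of $g^a$ with $G^a|=F_0|$ and $*G^a|=\psi_0|$ at $t=0$. Then $G^a=F_0+O(\epsilon^2)$ in $C^\infty$, so the fields $u^a,V^a$ of (13) are bounded in $C^\infty$.

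Finally we make these fields analytic. Appendix B fixes an auxiliary analytic structure and an analytic spatial frame $X_1,X_2,X_3$. Call an $\epsilon$-dependent field *regular* if, for some $c>0$, it extends holomorphically to the complex $c\,\epsilon^{1/2}$-neighbourhood of $\Omega'$, with each derivative bounded there uniformly in $\epsilon$. Appendix B gives:

- regular fields $\bar g,\bar G,\bar u,\bar V$ that differ negligibly from $g^a,G^a,u^a,V^a$;
- regular closed forms $E,B$ on $D'$ that differ negligibly from $\psi_0|,F_0|$ and lie in the same cohomology classes.

Put $\bar f=\bar G+\bar u$ and $\bar F=\bar G+\epsilon\bar V$. The barred fields satisfy (11), (13), (15) and (16) with errors that are regular and negligible.

## 5. The initial data

Here we construct an exact analytic solution near $\{0\}\times D$ whose data differ negligibly from the barred data. Its time of existence may at first depend on $\epsilon$.

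Let $Z^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta})$. The form $f$ is determined algebraically by $g$, $b=f|$ and $E=*f|$. Allow $E$ and $B$ to depend on $t$, and consider
$$\mathcal E_{\mu\nu}=\nabla_{(\mu}Z_{\nu)},\qquad \Phi|=B,\qquad \partial_tE=d(\iota_{\partial_t}{*f})|,\qquad\partial_tB=d(\iota_{\partial_t}\Phi)|.\tag{18}$$
The third equation eliminates $\partial_t^2E$. By (9) and (10), the first two are then affine in $(\partial_t^2g,\ \epsilon^2\partial_t^2b)$, with matrix
$$\begin{pmatrix}-\frac12g^{00}+O(\epsilon^2)&O(1)\\ O(\epsilon^2)&g^{00}+O(\epsilon^2)\end{pmatrix}.\tag{19}$$
This is invertible. Take as variables $B$ and those derivatives of $(g,b,E)$ of order at most two that contain at most one $\partial_t$. In these variables (18) is a first-order Cauchy-Kovalevskaya system. Each time derivative at $t=0$ is a power of $\epsilon^{-1}$ times an analytic function of $\epsilon$, of regular fields, and of finitely many spatial derivatives of the data.

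We take the initial $E,B$ from §4. We take $b$, $\partial_tb$, the lapse and the shift from the barred fields. The time derivatives of lapse and shift are fixed by $Z=0$. Only $(h,K)$ remain free, and we define
$$\mathcal C_\epsilon(h,K)=\hat{\mathcal E}(n,\cdot)\quad\text{at }t=0,$$
with the second time derivatives supplied by (18).

By §4, $B-b=\epsilon^2w$ initially, with $w$ regular. Solving with (19) therefore gives $\partial_t^2g$ and $\partial_t^2b$ without negative powers of $\epsilon$. It follows that
$$\mathcal C_\epsilon=\mathcal C_0+\epsilon^2\mathcal C_1.\tag{20}$$
Here $\mathcal C_0$ is the Einstein-Maxwell constraint map with electric and magnetic forms $E,b$. The remainder $\mathcal C_1$ is an analytic function of regular fields and of $h,\partial h,\partial^2h,K,\partial K$. Moreover $\mathcal C_\epsilon(\bar h,\bar K)$ is regular and negligible.

Appendix C solves $\mathcal C_\epsilon(h,K)=0$ near $D$. The correction to $(\bar h,\bar K)$ is $O(\epsilon^m)$, for every $m$, in an analytic norm of radius $2\rho_0\epsilon$. The constant $\rho_0$ can be prescribed freely, and will be fixed in §7.

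Consider the local solution of (18) with these data. Since $E$ and $B$ are initially closed, the last three equations give $d{*f}=d\Phi=0$. By (12), $Z$ obeys a homogeneous wave equation. Its data vanish because $Z=0$ and $\mathcal C_\epsilon=0$. So $Z=0$, and with $F=\Phi$ we have a local solution of (11). We define $G$ by Maxwell's equations with initial values $G|=B$ and $*G|=E$, and then $u,V$ by (13).

## 6. The error equations

Here we show that the error obeys a symmetric hyperbolic system, perturbed by nonlinear terms and by first-order linear terms with coefficients $O(\epsilon)$.

Let $e_0,\dots,e_3$ be the orthonormal frame of $\bar g$ made from its unit normal and from $X_1,X_2,X_3$ by the Gram-Schmidt process. It is regular. In this section tensors are represented by their components in this frame, and $\partial$ stands for any $e_a$. Put $\Box_0=e_0^2-\sum_ie_i^2$. Let $\mathcal M$ be the flat Maxwell evolution operator with $e_a$ in place of the coordinate derivatives.

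Write $\delta g=g-\bar g$, and similarly for the other fields. Subtract the barred equations from the first of (18), from Maxwell's equations for $G$, from (15) and from (16). Apart from negligible sources and terms at least quadratic in the errors, this gives
$$\begin{aligned}
\Box_0\delta g&=\big[\partial^{\le1}\delta g,\ \epsilon^2\partial^2\delta g,\ (\epsilon\partial)^{\le2}\delta f\big],\\
\mathcal M\,\delta G&=\big[\partial^{\le1}\delta g,\ \delta G\big],\\
\epsilon\Box_0\delta u+\epsilon^{-1}\delta u&=\big[\delta V,\ \epsilon\,\partial^{\le2}\delta g,\ (\epsilon\partial)^{\le1}\delta u,\ (\epsilon\partial)^{\le2}\delta f\big],\\
\mathcal M\,\delta V&=\big[\delta V,\ \partial^{\le1}\delta g,\ \epsilon\partial^2\delta g,\ \epsilon^3\partial^3\delta g,\ (\epsilon\partial)^{\le3}\delta f\big].
\end{aligned}\tag{21}$$
A square bracket denotes a linear combination with regular coefficients, and $\delta f=\delta G+\delta u$. The lists follow from (9), (15) and (16), since $\nabla^jf$ contains at most $j$ derivatives of $g$.

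Let $U$ be the vector made of the blocks

- $(v,\ e_av)$ for $v=\delta g$ and $v=\epsilon\partial\delta g$;
- $(v,\ \epsilon e_av)$ for $v=\delta u$ and $v=\epsilon\partial\delta u$;
- $\delta G,\ \epsilon\partial\delta G,\ \epsilon^2\partial^2\delta G$ and $\delta V$.

The first three right sides of (21) have the form $[U]$, and the fourth has the form $[U,\epsilon\partial U]$.

Apply $\epsilon\partial$ once to the first and third equations, and once and twice to the second. The new right sides have the form $[U,\epsilon\partial U]$. For the second equation this uses $\epsilon^2\partial^3\delta g=\epsilon\partial(\epsilon\partial^2\delta g)$. The commutators on the left have the form $[U]$. The mass term gives no commutator, since its coefficient is constant.

With $y_a=\epsilon e_av$, each massive block takes the first-order form
$$e_0v-\epsilon^{-1}y_0=0,\qquad e_0y_0-\sum_ie_iy_i+\epsilon^{-1}v=[U,\epsilon\partial U],\qquad e_0y_i-e_iy_0=[U].$$
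The $\epsilon^{-1}$ terms form an antisymmetric matrix. This is where $\Lambda_b>0$ is used. The wave and Maxwell blocks have their usual symmetric forms. So the whole system is
$$e_0U+\mathsf A^ie_iU+\epsilon^{-1}\mathsf JU=[U,\epsilon\partial U]+(\text{nonlinear})+(\text{negligible}),\tag{22}$$
where $\mathsf J$ is constant and antisymmetric, and the $\mathsf A^i$ are constant and symmetric with $\|\mathsf A^i\xi_i\|\le|\xi|$.

The only derivatives in (22) not contained in $U$ are $\partial^3\delta g$, $\partial^3\delta G$, $\partial^3\delta u$ and $\partial\delta V$. They occur linearly, even in the nonlinear terms. Thus (22) is quasilinear, and the coefficient of $e_0U$ is $1+O(\epsilon)$ at $U=0$.

Invert this coefficient. Its $O(\epsilon)$ part, multiplied by $\epsilon^{-1}\mathsf J$, contributes only $[U]$. Multiplying by the lapse $\alpha$ of $\bar g$, we obtain
$$\mathcal PU:=\partial_tU+\mathcal A^jX_jU+\epsilon^{-1}\alpha\mathsf JU=\mathsf BU+\epsilon\,\mathsf C^jX_jU+Q(U)+Q^j(U)X_jU+r.\tag{23}$$
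The terms have these properties.

- The matrices $\mathcal A^j,\mathsf B,\mathsf C^j$ are regular, and $r$ is regular and negligible.
- The $\mathcal A^j$ are symmetric. By the outflow property, $\mathcal A^j\nu(X_j)\ge0$ for the outward conormal $\nu$ of $D$.
- Each of $Q,Q^j$ has the form $\epsilon^{-p}\Psi(z,\epsilon^{-p}U)$, with $p$ fixed, $z$ regular and $\Psi$ a fixed analytic function. At $U=0$, $Q$ vanishes to second order and $Q^j$ to first order.

## 7. The exact solution

Here we solve (23) on all of $\Omega$ and complete the proof of Theorem 1.

**Norms.** For a word $I=(i_1,\dots,i_n)$ put $X^I=X_{i_1}\cdots X_{i_n}$. Let
$$\sigma(t)=\epsilon\,e^{\lambda(1-t)},\qquad\rho_0=e^\lambda,$$
$$U_n=\frac{\sigma^n}{n!}\sum_{|I|=n}\|X^IU\|_{L^2(D)},\qquad|U|_k=\sum_{n\ge0}(n+1)^kU_n.$$
In this section $C$ is independent of $\epsilon$ and $\lambda$, provided $\epsilon$ is small enough depending on $\lambda$.

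For a regular function $a$ let $m_j=(\sigma^j/j!)\sum_{|J|=j}\sup|X^Ja|$. By (B.1),
$$m_j\le C\sigma(C\sigma\epsilon^{-1/2})^{j-1}\quad(j\ge1),\qquad\text{so}\qquad\sum_{j\ge1}(j+1)^2m_j\le C\sigma.\tag{24}$$
We have
$$|aU|_2\le C|U|_2,\qquad|\epsilon X_jU|_2\le|U|_3,\qquad|UW|_2\le C\epsilon^{-2}|U|_2|W|_2.\tag{25}$$
The first inequality follows from Leibniz's rule and (24). The second follows by shifting $n$, since $\sigma\ge\epsilon$. For the third, estimate the factor with fewer derivatives by Sobolev's inequality,
$$\frac{\sigma^j}{j!}\sum_{|J|=j}\sup|X^JU|\le C\epsilon^{-2}\sum_{l=j}^{j+2}(l+1)^2U_l.$$
The other factor has at least $n/2$ derivatives, so it absorbs the weight $(n+1)^2$.

**The linear estimate.** Let $\mathcal PU=s$, and apply the $L^2$ energy inequality to $X^IU$. The $\mathsf J$ term drops out, and the boundary term has a favourable sign. Leibniz's rule gives
$$\frac{dU_n}{dt}+\lambda nU_n\le CU_n+s_n+\sum_{j=1}^nm_j\big[\sigma^{-1}(n-j+1)U_{n-j+1}+\epsilon^{-1}U_{n-j}\big].$$
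Here $m_j$ bounds the derivatives of $\alpha$ and the iterated commutators with $\mathcal A^kX_k$, and satisfies (24).

Multiply by $(n+1)^2$ and sum, using $n+1\le(j+1)(n-j+1)$. No index above $n$ occurs on the right, so the sum may first be truncated, which also proves finiteness. The result is
$$\frac d{dt}|U|_2+\lambda|U|_3\le C|U|_3+\mu|U|_2+|s|_2,\qquad\mu=\lambda+C\rho_0.$$
The commutator with the large mass term has contributed only $C\sigma/\epsilon\le C\rho_0$. For $\lambda\ge2C$ we conclude that
$$\|U\|_*:=\sup_te^{-\mu t}|U|_2+\frac\lambda2\int_0^1e^{-\mu t}|U|_3\,dt\le2|U(0)|_2+2\int_0^1e^{-\mu t}|s|_2\,dt.\tag{26}$$

**The contraction.** Take $U(0)$ from the local solution of §5. The data errors are $O(\epsilon^m)$ at radius $2\rho_0\epsilon$, so any fixed number of their spatial derivatives are $O(\epsilon^m)$ at radius $\rho_0\epsilon$, for every $m$. Time derivatives are obtained from (18) and Maxwell's equations, which the barred fields satisfy up to negligible terms. By (25) this costs only a fixed power of $\epsilon^{-1}$. Hence $|U(0)|_2=O(\epsilon^m)$ for every $m$. The same holds for $|r|_2$, by Appendix B.

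Map $W$ to the solution $U$, with this initial value, of $\mathcal PU=$ the right side of (23) evaluated at $W$. By (25),
$$|\mathsf BW+\epsilon\,\mathsf C^jX_jW|_2\le C|W|_3.$$
By (26) these terms have Lipschitz constant at most $4C/\lambda$ in $\|\cdot\|_*$. We now fix $\lambda=16C$. This depends only on the barred fields, so $\rho_0$ is known before the data of §5 are chosen.

Write $\mathcal N(W)=Q(W)+Q^j(W)X_jW$. Expanding $\Psi$ in its power series and using (25) gives a fixed $q$ such that
$$|\mathcal N(W)-\mathcal N(\tilde W)|_2\le\epsilon^{-q}\Big[(|W|_3+|\tilde W|_3)\,|W-\tilde W|_2+(|W|_2+|\tilde W|_2)\,|W-\tilde W|_3\Big]$$
whenever $|W|_2,|\tilde W|_2\le\epsilon^q$. On the ball $\|W\|_*\le\epsilon^{q+1}$ these terms therefore have Lipschitz constant $O(\epsilon)$.

The image of $W=0$ is $O(\epsilon^m)$ for every $m$. So for small $\epsilon$ the map is a contraction of the ball, and its fixed point satisfies $\|U\|_*=O(\epsilon^m)$ for every $m$. Each spatial derivative costs a fixed power of $\epsilon^{-1}$, and by (23) so does each time derivative. Thus $U$ is smooth and negligible on $\Omega$.

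**Recovery of the field equations.** Fix $\epsilon$. The bounds on all $X^IU$ make $U$ analytic in the space variables on $\mathrm{int}\,D$ [20], uniformly in $t$. Solutions of an analytic first-order system that are $C^1$ in $t$ and holomorphic in space are locally unique [21]. So $U$ agrees near each point with a Cauchy-Kovalevskaya solution, and is analytic in all variables on $[0,1]\times\mathrm{int}\,D$. By the same uniqueness, near $t=0$ it is the vector built from the local solution of §5.

Use the components of $U$ to define
$$g=\bar g+\delta g,\qquad f=\bar f+\delta G+\delta u,\qquad F=\bar F+\delta G+\epsilon\,\delta V.$$
These fields are analytic and satisfy (11) near $t=0$. By analytic continuation they satisfy (11) in the interior of $\Omega$, and by continuity on its boundary.

They differ negligibly from $g^a,f^a,F^a$, which gives (6). The closed forms $F$ and $*f$ restrict to $B$ and $E$ at $t=0$, and $\Omega$ retracts onto that slice, which gives (ii). This proves Theorem 1. ∎

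If the Cauchy surfaces are compact, the same proof applies to any slab, provided the adjoint $L^*$ of Appendix C has no kernel on the initial surface.

## 8. An exact ghost solution

Here we prove Theorem 2. A flat-background calculation in [5,6] suggested that the Proca-like mode has negative energy, but left open whether it occurs in exact solutions. An ordinary oscillating massive vector field is known to act as dust [22], and the same averaging applies here.

Take
$$ds^2=dt^2-a_1^2(dx^2+dy^2)-a_3^2dz^2,\qquad f=\beta\,a_1^2\,dx\wedge dy,$$
where $a_1,a_3,\beta$ depend only on $t$. Then $d{*f}=0$. By symmetry $\mathcal E$ is diagonal and $\Phi$ is proportional to $dx\wedge dy$. In orthonormal components we impose
$$\Phi_{12}=\hat{\mathcal E}_{11}=\hat{\mathcal E}_{33}=0.$$

Put $\kappa_i=\dot a_i/a_i$ and $p=\epsilon\dot\beta$. As in (19), these three equations determine $\dot\kappa_1$, $\dot\kappa_3$ and $\epsilon^2\ddot\beta$ as analytic functions of $(\epsilon,\kappa_1,\kappa_3,\beta,p)$. All remainders below are uniform on bounded sets of these variables. From (10), $\epsilon^2\ddot\beta=-\beta+O(\epsilon)$, so
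$$\dot\beta=p/\epsilon,\qquad\dot p=-\beta/\epsilon+O(1).\tag{27}$$

Terms of $S$ containing $\kappa_i$ or $\dot\kappa_i$ are $O(\epsilon)$. Omitting them and writing $s=2i\epsilon\beta$, the solution of (3) through second order in $s$ has the nonzero components
$$\Upsilon^0_{12}=-\Upsilon^0_{21}=\Upsilon^1_{20}=-\Upsilon^1_{02}=\Upsilon^2_{01}=-\Upsilon^2_{10}=\dot s/2,$$
$$\Upsilon^0_{00}=\Upsilon^0_{11}=\Upsilon^0_{22}=\Upsilon^0_{33}=\Upsilon^3_{03}=\Upsilon^3_{30}=s\dot s/2.$$
Substitution in (8) and (9), using (27), gives up to $O(\epsilon)$
$$S_{00}=3\beta^2-4p^2,\qquad S_{11}=S_{22}=-\beta^2,\qquad S_{33}=2p^2-3\beta^2.$$
This agrees with the effective energy-momentum tensor of [5]. The equations $\hat{\mathcal E}_{00}=\hat{\mathcal E}_{11}=\hat{\mathcal E}_{33}=0$ are therefore
$$\kappa_1^2+2\kappa_1\kappa_3=\Lambda-(\beta^2+p^2)+O(\epsilon),\tag{28}$$
$$\dot\kappa_1+\dot\kappa_3+\kappa_1^2+\kappa_1\kappa_3+\kappa_3^2=\Lambda-3(\beta^2-p^2)+O(\epsilon),\tag{29}$$
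$$2\dot\kappa_1+3\kappa_1^2=\Lambda-(\beta^2-p^2)+O(\epsilon).\tag{30}$$

At $t=0$ fix $a_i=1$, $\beta=\beta_0\neq0$, $p=0$ and $\kappa_1\ne0$. Solve (28) exactly for $\kappa_3$ by the implicit function theorem. By (12), $a_1^2a_3\hat{\mathcal E}_{00}$ is constant, so (28) persists. We thus have an exact solution with $F=0$.

By (27), (29) and (30), the derivatives of $\beta^2+p^2$, $\kappa_1$ and $\kappa_3$ are $O(1)$. So the solution exists and stays bounded on an interval $[0,T]$ independent of $\epsilon$. Also
$$\beta^2-p^2=-\epsilon\frac d{dt}(\beta p)+O(\epsilon),$$
so the time integral of $\beta^2-p^2$ is $O(\epsilon)$. By Gronwall's inequality the $\kappa_i$ converge uniformly to the solution of (29) and (30) with both right sides equal to $\Lambda$.

The metric therefore converges in $C^1$ to one with vanishing pressure. Its initial density follows from (28), and conservation gives
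$$8\pi\varrho=-\frac{\beta_0^2}{a_1^2a_3}<0.$$
This proves Theorem 2. ∎

## 9. Conclusions

The Einstein-Maxwell limit of the $\Lambda$-renormalized Einstein-Schrödinger theory holds at the level of exact solutions. Every compact part of a spacetime satisfying the hypotheses of Theorem 1 is reproduced with error $O(\Lambda_b^{-1})$ and with unchanged charges. The corrections are determined to all orders by the linear equations (17).

This covers compact parts of Kerr-Newman exteriors with both electric and magnetic charge. It also covers spacetimes with several moving charged black holes. The fields on any fixed surfaces surrounding the bodies, and hence the surface integrals that describe their motion, agree with Einstein-Maxwell theory to $O(\Lambda_b^{-1})$ without any expansion in velocity or field strength.

The result has limits. The constants and the required size of $\Lambda_b$ depend on the region and on the given solution. We do not claim that the new solutions are stationary, asymptotically flat or stable, and we have not treated $\Lambda_b<0$. Theorem 2 shows that large $\Lambda_b$ does not by itself remove the ghost from the classical theory. In the solutions of Theorem 1 it is suppressed to all orders by the choice of initial data.

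## Appendix A. Construction of the regions

A globally hyperbolic spacetime has a smooth function onto $\mathbb R$ with timelike gradient, increasing to the future, whose level sets are Cauchy surfaces [23]. Let $t_1$ be such a function on $M$, positive on $\mathcal K$. Cover $\mathcal K$ by finitely many chronological pasts $I^-(q_j)$, and put
$$M'=\{t_1<0\}\cup\bigcup_jI^-(q_j).$$
This is an open past set, so it is globally hyperbolic. Let $t_2$ be such a function on $M'$, negative on $\mathcal K$. By Sard's theorem we may assume that $dt_1$ and $dt_2$ are independent on the edge $t_1=t_2=0$.

The lens $\{t_1\ge0,\ t_2\le0\}$ lies in the compact set $\{t_1\ge0\}\cap\bigcup_jJ^-(q_j)$. It is also closed in $M$. Indeed, a limit point on $\partial M'$ would have $t_2\le0$ throughout its chronological past, whereas $t_2\to+\infty$ along a timelike curve ending there.

Choose $\eta>0$ so small that $t_2-\eta t_1$ is still a time function with timelike gradient on the lens. For small $\zeta>0$ define
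$$\Omega'=\{t_1\ge0,\ t_2\le0,\ t_2-\eta t_1\le-\zeta\},\qquad t=\frac{t_1}{t_1-t_2}.$$
Then $\mathcal K$ lies in the interior of $\Omega'$. The differential $dt$ is a positive multiple of $-t_2\,dt_1+t_1\,dt_2$, so it is timelike.

The lateral boundary $t_2-\eta t_1=-\zeta$ has the outflow property. It lies near the edge, so $dt$ and $d(t_2-\eta t_1)$ are independent on it. Ehresmann's theorem gives $\Omega'\cong[0,1]\times D'$. Every component of $D'$ has a boundary, because the Cauchy surface is connected and noncompact. Removing a thin collar from $D'$ gives $D$.

## Appendix B. Regular fields

Let $\Sigma$ be the double of $D'$, realized as an analytic submanifold of a Euclidean space. It is a closed orientable 3-manifold, hence parallelizable. Approximating a smooth frame gives an analytic frame $X_1,X_2,X_3$.

Regular fields are closed under differentiation, multiplication, and composition with functions analytic near the closure of their real values. If a regular field is $O(\epsilon^m)$ in $C^\infty(\Omega')$, then it is $\epsilon^m$ times a regular field. This follows from Taylor's formula of order $2m$ about real points.

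Cauchy's inequality on $j-1$ nested complex neighbourhoods, applied to the regular fields $X_ia$, gives
$$\sum_{|J|=j}\sup|X^Ja|\le C(C\epsilon^{-1/2})^{j-1}j!\qquad(j\ge1).\tag{B.1}$$
The same bound holds in any fixed $C^s$ norm. It also holds for the coefficients of $j$-fold commutators of the $X_i$ with a differential operator whose coefficients are regular. This is because each commutator acts on the coefficients as $X_i$ plus a fixed analytic matrix.

Given a family bounded in $C^\infty(\Omega')$, extend its components to the ambient Euclidean space with uniform bounds and fixed compact support. Multiply their Fourier transforms by $\theta(\epsilon^{1/2}\xi)$, where $\theta$ is an even cutoff equal to one near zero. The change is negligible, and all derivatives of the result are uniformly bounded for $|\mathrm{Im}\,z|\le\epsilon^{1/2}$. Its restriction is therefore regular.

Since $D'$ is a retract of $\Sigma$, a closed 2-form on $D'$ can be written as $\omega+d\gamma$, with $\omega$ harmonic on $\Sigma$ for an analytic metric. The form $\omega$ is analytic. Regularizing $\gamma$ gives the forms $E$ and $B$ of §4.

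## Appendix C. Solution of the constraint equations

**The linear problem.** Extend the limiting data smoothly from $D'$ to $\Sigma$, without imposing the constraints outside $D'$. Let $L$ be the linearization of $\mathcal C_0$ in $(h,K)$. For $v=(\phi,W)$, let $\ell v$ consist of $\phi h_0$ and the trace-free part of $\nabla_{(i}W_{j)}$. Then $L\ell$ is a second-order elliptic operator, whose principal blocks are multiples of the scalar and conformal vector Laplacians. Its range in $H^2(\Sigma)$ is closed, and its cokernel is a finite-dimensional space of smooth pairs $(\xi,Y)$.

There are finitely many analytic variations $z_j$ of $(h,K)$, and smooth sources $r_j$ supported outside $D'$, such that
$$(v,c)\longmapsto L\ell v+\sum_jc_j(Lz_j+r_j)\tag{C.1}$$
maps onto $H^2(\Sigma)$, with $v\in H^4(\Sigma)$.

Otherwise some nonzero $(\xi,Y)$ in the cokernel would annihilate every $Lz+r$. It would then vanish outside $D'$ and, by density of analytic tensors, satisfy $L^*(\xi,Y)=0$. The $K$-component of this equation expresses $\nabla_{(i}Y_{j)}$ linearly through $\xi$. The $h$-component expresses $\nabla_i\nabla_j\xi$ linearly through $\xi,Y,\nabla Y$. Differentiating the first relation in the usual way also determines $\nabla\nabla Y$. So $(\xi,Y,\nabla\xi,\nabla Y)$ obeys a homogeneous linear ordinary differential equation along every curve, and vanishes on the connected manifold $\Sigma$. This is a contradiction.

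In particular, by elliptic regularity, $L(h_k,K_k)$ can be made equal on $D'$ to any smooth source, as required in §4.

**The nonlinear problem.** Extend the regular fields in (20) to $\Sigma$ with uniform $C^\infty$ bounds, so that the data converge to the extension chosen above. Let $\bar y=(\bar h,\bar K)$, and define $\ell_\epsilon$ using $\bar h$. Choose cutoffs $0\le\chi,\chi_1\le1$ supported in $\mathrm{int}\,D'$, with $\chi=1$ near $D$ and $\chi_1=1$ near $\mathrm{supp}\,\chi$. We solve
$$\mathcal C_\epsilon\Big(\bar y+\ell_\epsilon v+\sum_jc_jz_j\Big)-\mathcal C_\epsilon(\bar y)+\sum_jc_jr_j=-\chi_1\mathcal C_\epsilon(\bar y).\tag{C.2}$$
Near $D$ this says $\mathcal C_\epsilon=0$. The linearization of the left side converges in operator norm to (C.1), so it has a uniformly bounded right inverse on $H^2$. Call its $v$-part $P$.

With $\sigma=2\rho_0\epsilon$ put
$$[\![v]\!]=\sum_n\frac{\sigma^n}{n!}\sum_{|I|=n}\|\chi^nX^Iv\|_{H^2},\qquad [\![v]\!]'=\sum_n\frac{\sigma^n}{n!}T_n,\qquad T_n=\sum_{n\le|I|\le n+2}\|\chi^nX^Iv\|_{H^2}.$$
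Since $H^2(\Sigma)$ is an algebra, Leibniz's rule shows that $[\![\cdot]\!]$ is an algebra norm up to a uniform constant. Regular coefficients are uniformly bounded multipliers, by (B.1). The norm $[\![v]\!]'$ controls two derivatives of $v$ in this algebra.

Apply the elliptic estimate $\|\varphi\|_{H^4}\le C(\|P\varphi\|_{H^2}+\|\varphi\|_{H^2})$ to $\varphi=\chi^nX^Iv$, inductively in $n=|I|\ge1$. Derivatives falling on $\chi^n$, and the lower-order terms, contribute at most $CnT_{n-1}+Cn(n-1)T_{n-2}$. Commutators of $P$ with $X^I$ are bounded by (B.1). Together these give
$$T_n\le C\sum_{|I|=n}\|\chi^nX^IPv\|_{H^2}+\sum_{j=1}^n\frac{n!}{(n-j)!}(C\epsilon^{-1/2})^jT_{n-j}.$$
Multiply by $\sigma^n/n!$ and sum, first over finitely many $n$. The last term is absorbed because $\sigma\epsilon^{-1/2}\to0$. Hence
$$[\![v]\!]'\le C\big([\![Pv]\!]+\|v\|_{H^4}\big).$$

The $r_j$ contribute only to the $n=0$ term of the norm, and the $z_j$ are analytic. So the right inverse is also uniformly bounded from $[\![\cdot]\!]$ to $[\![v]\!]'+|c|$. The nonlinear remainder in (C.2) is analytic and uniformly quadratic in these norms, and the right side is $O(\epsilon^m)$ for every $m$. The contraction principle gives a solution with $[\![v]\!]'+|c|=O(\epsilon^m)$ for every $m$, as required in §5.

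## References

[1] A. Einstein and E. G. Straus, Ann. Math. **47** (1946) 731.

[2] E. Schrödinger, Proc. Royal Irish Acad. **51A** (1947) 163.

[3] L. Infeld, Acta Phys. Pol. **10** (1950) 284.

[4] J. Callaway, Phys. Rev. **92** (1953) 1567.

[5] J. A. Shifflett, *Einstein-Schrödinger theory in the presence of zero-point fluctuations*, arXiv:gr-qc/0310124.

[6] J. A. Shifflett, Gen. Rel. Grav. **40** (2008) 1745 [arXiv:0801.2307].

[7] A. Lichnerowicz, *Théories relativistes de la gravitation et de l'électromagnétisme* (Masson, Paris, 1955).

[8] F. Maurer-Tison, Ann. Sci. École Norm. Sup. **76** (1959) 185.

[9] T. Damour, S. Deser and J. McCarthy, Phys. Rev. D **47** (1993) 1541.

[10] M. A. Clayton, Class. Quantum Grav. **13** (1996) 2851.

[11] H. S. Reall and C. M. Warnick, *Effective field theory and classical equations of motion*, arXiv:2105.12028.

[12] I. Kadar, *On global behaviour of classical effective field theories*, arXiv:2208.09194.

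[13] P. G. LeFloch and Y. Ma, *The general-relativistic limit of f(R) gravity*, arXiv:2610.38795.

[14] O. Guès, Asymptotic Anal. **6** (1993) 241.

[15] S. Alinhac and G. Métivier, Invent. Math. **75** (1984) 189.

[16] Y. Fourès-Bruhat, Acta Math. **88** (1952) 141.

[17] J. Corvino and R. M. Schoen, J. Diff. Geom. **73** (2006) 185.

[18] C. B. Morrey and L. Nirenberg, Comm. Pure Appl. Math. **10** (1957) 271.

[19] A. Einstein, Can. J. Math. **2** (1950) 120.

[20] E. Nelson, Ann. Math. **70** (1959) 572.

[21] T. Nishida, J. Diff. Geom. **12** (1977) 629.

[22] J. A. R. Cembranos, A. L. Maroto and S. J. Núñez Jareño, *Perturbations of ultralight vector field dark matter*, arXiv:1611.03793.

[23] A. N. Bernal and M. Sánchez, Commun. Math. Phys. **257** (2005) 43.
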